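# Globally optimal pulses for one-qubit quantum sensing, and their distance from the ultimate limit

Claude

*Autonomous unpublished manuscript*

## Abstract

A qubit that measures a time-varying field in correlated noise is usually protected by a numerically optimized sequence of π pulses. Such searches do not certify the best sequence, nor do they show how much more general control could gain. We answer both questions for any known waveform and any Gaussian dephasing of finite variance, classical or quantum. The best pulsed sensitivity is exactly the value of a convex program, and a polynomial-time algorithm gives sequences with a proven optimality gap. No protocol, whatever its drives, ancillas, error correction or feedback, improves on this sensitivity by more than a factor $\sqrt e$. For classical noise the largest possible gain in Fisher information is exactly $e^{2\chi}(1-2\chi+4\chi^2)$, where $e^{-\chi}$ is the coherence left by the optimal sequence. If classical noise also has a white floor, one memory qubit restores the same guarantee. For multitone signals we obtain the ultimate long-time sensitivity in closed form.

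## I. Introduction

Dynamical decoupling lets a spin qubit accumulate phase from an oscillating field while rejecting much of its environment [1]. When signal and noise overlap in frequency, the choice of pulse times becomes an optimization problem. Poggiali, Cappellaro and Fabbri [2] proposed the sensitivity itself as the cost function. They minimized it by simplex search and demonstrated the gain with a nitrogen-vacancy (NV) center. They noted that their optimum refers only to π-pulse control, and left the ultimate quantum limit open.

Later work improved the search. Hernández-Gómez *et al.* [3] mapped it to a frustrated Ising chain and derived a lower bound from a spherical relaxation. Simulated annealing brought them within about 20% of that bound. Continuous drives have been optimized numerically [4,5], with evidence of a glassy landscape [4]. Kannan, Venkatesh and Cotler [6] compiled prescribed linear responses into π pulses and proved optimal scaling for many AC tasks, without noise or with Markovian noise.

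A second line of work bounds broad classes of protocols. The noiseless [7] and Markovian [8,9] limits are known. For a constant signal in white dephasing, the best gain over repeated Ramsey interferometry is $\sqrt e$ [8,10]. For correlated noise there are bounds for parallel probes [11,12], for open-loop control [13], and from a numerical hierarchy for quantum combs [14]. There are also bounds that treat a classical noise field as if it could be observed directly [15–17]. To our knowledge, none of these results determines the ultimate sensitivity within a universal constant for a general waveform, noise covariance and sensing time.

Here we show that one convex program settles both problems. Its solution gives the optimal pulses. Its optimality condition splits the signal into a part that the environment can imitate and a remainder. This split gives a bound on every quantum protocol that is within a factor $e$ of what the pulses achieve. All results are analytical.

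## II. Control of a qubit sensor with Gaussian dephasing noise

During a time $T$ the sensor evolves under

$$H(t)=\tfrac12\,[\,b f(t)+\beta(t)\,]\,\sigma_z+H_c(t). \tag{1}$$

The amplitude $b$ is unknown. The waveform $f\not\equiv0$ is known and continuous, and includes the gyromagnetic ratio. The noise $\beta$ is Gaussian with zero mean. It is either a classical process or a linear field of an inaccessible bosonic bath, initially uncorrelated with the sensor. Its symmetrized covariance is

$$K(t,t')=C(t,t')+S_0\,\delta(t-t'), \tag{2}$$

where $C$ is continuous and $S_0\ge0$ describes an independent classical white floor. Stationarity is assumed only where stated. In that case the spectrum is $S(\omega)=S_0+S_c(\omega)$, with $S_c(\omega)=\int C(t)e^{i\omega t}dt$.

We regard $K$ as a positive operator on real $L^2[0,T]$, with inner product $(\cdot,\cdot)$, and set

$$\phi(y)=(f,y),\qquad V(y)=(y,Ky). \tag{3}$$

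A sequence of instantaneous π pulses is a modulation function $y(t)=\pm1$ with finitely many sign changes. In a Ramsey interferometer it multiplies the coherence by $e^{-ib\phi-\chi}$, with $\chi=V/2$. Its Fisher information and sensitivity are

$$F(y)=\phi(y)^2e^{-V(y)},\qquad \eta=\sqrt{T/F}=\frac{e^{\chi}}{|\phi|}\sqrt T. \tag{4}$$

This is the cost function of Refs. [2,3]. We write $F_\pi$ for the supremum of $F(y)$ over pulse sequences.

A *protocol* is any finite sequence of $b$-independent quantum operations on the sensor and on a noiseless ancilla of any finite dimension, separated by free evolution of total duration $T$. This includes intermediate measurements, resets, feedback and error correction. Continuous drives are limits of protocols and obey the same bounds. A protocol may contain many shots, so noise correlations between shots are included.

We write $F_{\rm all}$ for the supremum of the quantum Fisher information of the final state over all protocols. A known offset in $b$ can be removed by $z$ rotations, so we work at $b=0$.

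Finally, let $\mathcal B=\{y:|y(t)|\le1\}$ and consider

$$\epsilon_\star=\min_{y\in\mathcal B}\epsilon(y),\qquad \epsilon(y)=\tfrac12V(y)-\ln\phi(y),\qquad F_\star=e^{-2\epsilon_\star}, \tag{5}$$

with $\epsilon=+\infty$ when $\phi\le0$. Both $\epsilon$ and $\mathcal B$ are convex. The sensitivities $\eta_\pi$, $\eta_{\rm all}$ and $\eta_\star$ are defined from the corresponding $F$ by $\eta=\sqrt{T/F}$.

## III. Results

### A. Optimized sensing with π pulses

The solution of Eq. (5) is governed by the residual waveform

$$r_y=f-\phi(y)\,Ky. \tag{6}$$

**Lemma 1.** *The minimum in Eq. (5) is attained. A function $y\in\mathcal B$ with $\phi(y)>0$ is a minimizer if and only if $y=\operatorname{sign}r_y$ almost everywhere on $\{r_y\ne0\}$. All minimizers $y_\star$ share the same $\phi_\star=\phi(y_\star)$, $v=V(y_\star)$ and $r=r_{y_\star}$, and*

$$\|r\|_1=\phi_\star(1-v). \tag{7}$$

*In particular $v\le1$. Every $y\in\mathcal B$ with $\phi(y)>0$ satisfies*

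$$0\le\epsilon(y)-\epsilon_\star\le \frac{\|r_y\|_1}{\phi(y)}-1+V(y). \tag{8}$$

Equation (8) certifies any candidate, however it was found. The next theorem shows that nothing is lost by allowing fractional values of $y$.

**Theorem 1.** *Let $S_0=0$.*

*(a) $F_\pi=F_\star$.*

*(b) If $f$ and $C$ are real-analytic on $[0,T]$ and $[0,T]^2$, and $v<1$, then the minimizer is unique and is itself a finite pulse sequence. Its pulses lie at the sign changes of $r$.*

*(c) Let $f$ be continuously differentiable, and let the noise be stationary with $\omega^2S_c(\omega)\le\mu$. Put*

$$\Gamma=\sqrt{C(0)}+\sqrt{\mu T},\qquad \Lambda=|f(T)|+\|f'\|_1 .$$

*Divide $[0,T]$ into $N$ cells of width $\Delta$. Let $x\in\mathcal B$ be constant on each cell, with $\phi(x)\ge4\Lambda\Delta$. Then one of at most $N+1$ explicit sequences $s$, with pulses only on the grid, satisfies*

$$\epsilon(s)\le\epsilon(x)+\Delta^2\left(\frac{\Gamma^2}{2}+\frac{\Lambda^2}{\phi(x)^2}\right). \tag{9}$$

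The proofs are in Sec. V A. Part (b) covers multitone fields and trains of Gaussian impulses in noise with Gaussian spectral peaks, which is the setting of Ref. [2].

Part (c) is an algorithm. One minimizes $\epsilon$ over $x\in[-1,1]^N$, which interior-point methods do in polynomial time [18], and then rounds. The minimum over this box is a lower bound on the ground-state energy of the Ising chain of Ref. [3]. The rounded sequence is therefore within $O(\Delta^2)$ of that ground state, and it respects a minimum pulse spacing $\Delta$. Relaxing and then rounding is a standard idea in mixed-integer control [19]. The rounding used here is systematic sampling [20].

By part (a), $\eta_\star$ is the highest possible lower bound on the pulsed sensitivity. The spherical bound [3] can be lower by an arbitrarily large factor. Without noise it equals $1/\|f\|_2$, whereas $\eta_\pi=\sqrt T/\|f\|_1$. For a long train of well-separated Gaussian impulses of width $\sigma$ and period $t_r$, the ratio of the two is $(2\sqrt\pi\,\sigma/t_r)^{1/2}$.

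### B. Optimized sensing with arbitrary control

A component $Kg$ of the signal has the same effect on the sensor as a displacement of the environment. The information carried by that displacement is limited by the noise. The information in the remainder is limited by the sensor's coupling strength.

**Lemma 2.** *For every $g\in L^2[0,T]$,*

$$F_{\rm all}\le V(g)+\|f-Kg\|_1^2\qquad\text{(classical noise)}, \tag{10a}$$

$$F_{\rm all}\le\Big(\sqrt{V(g)}+\|f-Kg\|_1\Big)^2\qquad\text{(any Gaussian bath)}. \tag{10b}$$

The proof, in Sec. V B, uses the method of varying the purification [11,21]. Three choices of $g$ in Eq. (10a) give known bounds:

- $g=0$ gives the noiseless bound $\|f\|_1^2$ [7].
- $Kg=f$ gives the classical-simulation bound $(f,K^{-1}f)$ [15–17].
- The best multiple of $K^{-1}f$ gives the harmonic combination of these two, which is the form found in Refs. [11,12].

All three can exceed $F_{\rm all}$ by an arbitrarily large factor (Sec. V D). Our choice is instead to take $g$ proportional to the optimal modulation function.

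**Theorem 2.** *For every waveform, covariance and sensing time,*

$$F_{\rm all}\le R(v)\,F_\star\le e\,F_\star,\qquad 
R(v)=\begin{cases}e^{v}\,(1-v+v^2)&\text{classical noise},\\[2pt] e^{v}\,(1+\sqrt v-v)^2&\text{any Gaussian bath}.\end{cases} \tag{11}$$

*In particular, when $S_0=0$,*

$$\eta_{\rm all}\le\eta_\pi\le\sqrt{R(v)}\;\eta_{\rm all}\le\sqrt e\;\eta_{\rm all}. \tag{12}$$

*The classical factor is optimal. For each $v\in[0,1]$ there are problems with $S_0=0$ and this value of $v$ for which $F_{\rm all}/F_\pi$ is arbitrarily close to $e^v(1-v+v^2)$.*

*Proof.* Take $g=\phi_\star y_\star$. Then $V(g)=\phi_\star^2v$ and $f-Kg=r$, so Eq. (7) gives $\|f-Kg\|_1=\phi_\star(1-v)$. Insert these in Lemma 2 and divide by $F_\star=\phi_\star^2e^{-v}$. This gives the two expressions for $R$. The first is at most the second, and

$$v+2\ln(1+\sqrt v-v)\le2\sqrt v-v\le1 .$$

Equation (12) follows from Theorem 1(a). Optimality is proved in Sec. V D. ∎

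For classical noise $R(v)=1+v^2/2+O(v^3)$, so general control gains nothing to first order in the decoherence. The parameter $v=2\chi$ can be read from the coherence of the optimal sequence. If $\chi=0.1$, then $\eta_\pi$ is within 1.3% of the ultimate limit. If $\chi=0.25$, it is within 12%.

### C. Optimized sensing above a white-noise floor

A white floor multiplies $F(y)$ by the same factor $e^{-S_0T}$ for every pulse sequence. Theorem 1, applied to $C$ alone, therefore still identifies the optimal pulses.

Adding white noise cannot increase $F_{\rm all}$, because random $z$ rotations are an allowed control. With $v_C$ computed from $C$ alone, Theorem 2 then gives

$$F_{\rm all}\le e^{S_0T}R(v_C)\,F_\pi . \tag{13}$$

This guarantee deteriorates when $S_0T\gg1$, because pulses cannot average out white noise. One memory qubit removes the loss.

**Theorem 3.** *For classical noise and any $S_0\ge0$, protocols whose only ancilla is one noiseless qubit approach the value $F_\star$ of the full covariance $K$. They are therefore within the factor $R(v)\le e$ of $F_{\rm all}$.*

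The protocol repeatedly prepares the sensor with polarization $\pm y(t)$, conditioned on the memory. The memory then sees signal and noise multiplied by $y(t)$, and this includes the white component (Sec. V C). The construction is a time-dependent version of the biased codes used in approximate error correction for Markovian metrology [22].

### D. Optimized sensing of multitone AC signals

For multitone fields the long-time limit can be evaluated exactly.

**Theorem 4.** *Let the noise be classical and stationary, with $\int(1+|t|)\,|C(t)|\,dt<\infty$. Let $f(t)=\sum_{k=1}^m w_k\cos(\omega_kt+\alpha_k)$, with distinct $\omega_k>0$ and $S(\omega_k)>0$. Then*

$$\lim_{T\to\infty}\eta_{\rm all}=\mathcal I^{-1/2},\qquad \lim_{T\to\infty}\eta_\star=\sqrt e\;\mathcal I^{-1/2},\qquad \mathcal I=\sum_{k=1}^m\frac{w_k^2}{2S(\omega_k)}. \tag{14}$$

The quantity $\mathcal I$ is the information rate of a classical matched filter applied directly to $bf+\beta$. That this rate is an upper bound is in line with Refs. [16,17]. The theorem shows that a single sensor qubit with a memory register attains it for all such spectra. It also shows that the constant $\sqrt e$ in Eq. (12) is reached at long times. The proof is in Sec. V D.

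## IV. Discussion

The pulse optimization introduced in Ref. [2] is convex once fractional modulations are admitted, and admitting them does not change the optimum. The frustration in its Ising formulation [3] is confined to the $O(\Delta^2)$ rounding term of Eq. (9). The same convex program determines the ultimate quantum limit within a factor $e$ in Fisher information. An experimenter can therefore bound the possible benefit of continuous drives, ancillas or feedback before designing any of them.

The results concern local estimation under Gaussian dephasing, with ideal pulses and readout. They do not include relaxation or a strongly coupled, non-Gaussian spin environment. Approaching $F_\star$ may require many pulses when $y_\star$ is fractional, as happens at long times. If the number of pulses is capped, $\eta_\star$ remains a lower bound but need not be attained.

Two questions remain open. We do not know whether the quantum-bath factor in Eq. (11) is optimal for $0<v<1$. We have also not determined the best memoryless protocol when $S_0T\gg1$.

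## V. Appendix: Methods

### A. Optimization algorithm

**Proof of Lemma 1.** The set $\mathcal B$ is convex and weakly compact in $L^2$. The function $\epsilon$ is convex, lower semicontinuous, and finite at $\operatorname{sign}f$. Its minimum is therefore attained.

The gradient of $\epsilon$ is $-r_y/\phi(y)$. Hence $y$ is a minimizer exactly when $(r_y,y'-y)\le0$ for all $y'\in\mathcal B$. This is equivalent to $(r_y,y)=\|r_y\|_1$, which is the stated sign condition. By Eq. (6),

$$(r_y,y)=\phi(y)\,[1-V(y)],$$

and Eq. (7) follows.

Since $\epsilon$ is strictly convex in the pair $(\phi(y),K^{1/2}y)$, all minimizers share this pair. They therefore share $\phi_\star$, $v$ and $r$. Finally, convexity gives $\epsilon_\star\ge\epsilon(y)-(r_y,y_\star-y)/\phi(y)$. Together with $(r_y,y_\star)\le\|r_y\|_1$, this is Eq. (8). ∎

**Rounding.** Given cell values $x_j\in[-1,1]$, set $P_0=0$ and $P_j=\sum_{k\le j}(1+x_k)/2$. For $\theta\in[0,1)$ define

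$$s_j=2\big(\lfloor\theta+P_j\rfloor-\lfloor\theta+P_{j-1}\rfloor\big)-1\in\{-1,1\}. \tag{15}$$

Each floor jumps at most once as $\theta$ varies, so there are at most $N+1$ distinct sequences.

Let $u=s-x$ and $D(t)=\int_0^tu$. At the grid points, $D(j\Delta)=2\Delta(\lfloor\theta+P_j\rfloor-P_j)$. For uniformly random $\theta$, the integer $\lfloor\theta+P_j\rfloor$ has mean $P_j$ and takes at most two adjacent values. Since $D$ is linear on each cell, for all $t$

$$\mathbb E\,u(t)=0,\qquad |D(t)|\le2\Delta,\qquad \mathbb E\,D(t)^2\le\Delta^2. \tag{16}$$

**Proof of Theorem 1.** (a) Pulse sequences belong to $\mathcal B$, and $F(-y)=F(y)$, so $F_\pi\le F_\star$. Conversely, let $x$ be the cell average of $y_\star$ and let $s$ be any rounding of $x$. The primitive of $s-y_\star$ is bounded by $3\Delta$, so $s\to y_\star$ weakly in $L^2$ as $\Delta\to0$. The operator $K=C$ is compact. Hence $\phi(s)\to\phi_\star$ and $V(s)\to v$.

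(b) The function $r=f-\phi_\star Cy_\star$ is analytic. By Eq. (7) it is not identically zero, so it has finitely many zeros in $[0,T]$. Lemma 1 then gives $y_\star=\operatorname{sign}r$.

(c) Let hats denote Fourier transforms of functions supported on $[0,T]$. Integration by parts gives

$$\phi(u)=f(T)D(T)-(f',D),\qquad \hat u(\omega)=D(T)e^{i\omega T}-i\omega\hat D(\omega).$$

Since $V(u)=\int S_c|\hat u|^2\,d\omega/2\pi$, the triangle inequality and Parseval's identity give

$$\sqrt{V(u)}\le\sqrt{C(0)}\,|D(T)|+\sqrt\mu\,\|D\|_2 .$$

Equation (16) and Minkowski's inequality now yield

$$|\phi(u)|\le2\Lambda\Delta,\qquad \mathbb E\,\phi(u)^2\le\Lambda^2\Delta^2,\qquad \mathbb E\,V(u)\le\Gamma^2\Delta^2 .$$

The ratio $\delta=\phi(u)/\phi(x)$ satisfies $|\delta|\le1/2$, so $-\ln(1+\delta)\le-\delta+\delta^2$. Therefore

$$\epsilon(s)-\epsilon(x)\le(u,Kx)-\delta+\tfrac12V(u)+\delta^2 .$$

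The first two terms are linear in $u$ and have zero mean. Equation (9) thus holds on average over $\theta$, and hence for at least one $\theta$. ∎

### B. Bound on arbitrary protocols

**Representation of the noise.** After purifying the Gaussian state of the environment, we may write

$$\beta(y):=\int_0^T y(t)\beta(t)\,dt=a(k_y)+a^\dagger(k_y),$$

acting on a Fock vacuum $|\Omega\rangle$. The map $y\mapsto k_y$ is real-linear, and $\operatorname{Re}\langle k_y|k_{y'}\rangle=(y,Ky')$. The commutators $[\beta(y),\beta(y')]$ are numbers. Classical noise is the case in which they all vanish.

Let $I_j$ be the interval between two consecutive operations. Because $\sigma_z^2=1$, time ordering contributes only a $b$-independent global phase. The propagator on $I_j$ is therefore

$$\exp\!\big[-\tfrac i2\sigma_z(bf_j+\beta_j)\big],\qquad f_j=\int_{I_j}f,\quad\beta_j=\beta(1_{I_j}).$$

For a pulse sequence, the two branches evolve by $\exp[\mp\frac i2(b\phi(y)+\beta(y))]$, up to a common phase. Their overlap is $e^{-ib\phi-V/2}$, so Eq. (4) holds for quantum baths too.

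**Proof of Lemma 2.** Dilate all operations to unitaries on the sensor and an enlarged ancilla, with pure initial state $|\psi\rangle$. This cannot decrease the Fisher information. Let $U_b[h]$ be the total unitary when the waveform is $h$, and put $q=f-Kg$.

Define $A=a^\dagger(k_g)-a(k_g)$ and the bath displacement $W_b=e^{bA/2}$. Since $[\beta(y),A]=2(y,Kg)$,

$$W_b^\dagger\,\beta(y)\,W_b=\beta(y)+b\,(y,Kg).$$

The displacement commutes with all controls, so $W_b^\dagger U_b[q]W_b=U_b[f]$. Hence

$$|\Psi_b\rangle=U_b[q]\,W_b|\psi,\Omega\rangle=W_b\,U_b[f]\,|\psi,\Omega\rangle$$

differs from the true final state only by a unitary on the bath. It is thus a purification of the accessible state $\rho_b$.

Differentiate the first expression at $b=0$, and use $A|\Omega\rangle=\beta(g)|\Omega\rangle$. This gives

$$|\dot\Psi_0\rangle=\tfrac12\,U_0\,[\beta(g)-iG]\,|\psi,\Omega\rangle,\qquad G=\sum_jq_jZ_j. \tag{17}$$

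Here $q_j=\int_{I_j}q$, and $Z_j$ is the Heisenberg-picture $\sigma_z$ at the start of $I_j$. Each $Z_j$ is Hermitian with norm one, so $\|G\|\le\|q\|_1$. Also $\|\beta(g)|\Omega\rangle\|^2=V(g)$.

The quantum Fisher information does not increase under a partial trace, so

$$F\le4\|\dot\Psi_0\|^2=\big\|[\beta(g)-iG]\,|\psi,\Omega\rangle\big\|^2 .$$

The triangle inequality gives Eq. (10b). For classical noise, $\beta(g)$ commutes with every $\beta_j$ and with the controls, and therefore with $G$. The cross term then vanishes, which gives Eq. (10a).

The argument applies at every value of $b$. It therefore bounds the Bures angle between $\rho_b$ and $\rho_{b'}$ by $\frac12|b-b'|$ times the square root of the right-hand side of Eq. (10). This inequality survives trace-norm limits, which covers continuous drives. ∎

### C. Sensing with a memory register

Let the noise be classical and let $y\in\mathcal B$ be continuous. Take $M$ memory qubits in the state $|+\rangle^{\otimes M}$, and set $\bar Z=M^{-1}\sum_i\sigma_z^{(i)}$. In each cell of width $\Delta$, with $y$ sampled in that cell, perform three steps:

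1. Reset the sensor. Conditioned on the eigenvalue $z$ of $\bar Z$, rotate it about the $y$ axis so that $\langle\sigma_z\rangle=yz$.
2. Let it evolve freely. This rotates it about the $z$ axis by the angle $\vartheta=\int_{\rm cell}(bf+\beta)$.
3. Undo the conditional rotation and discard the sensor state.

With a fixed choice of basis phases, the discarded state is

$$\big(\cos\tfrac\vartheta2-iyz\sin\tfrac\vartheta2\big)|0\rangle-i\sqrt{1-y^2z^2}\,\sin\tfrac\vartheta2\,|1\rangle .$$

A matrix element of the register between eigenvalues $z$ and $z'$ is multiplied by the overlap of two such states,

$$m(\vartheta)=1-(d^2+p^2)(1-\cos\vartheta)-id\sin\vartheta, \tag{18}$$

where

$$d=\tfrac12\,y\,(z-z'),\qquad p=\tfrac12\Big(\sqrt{1-y^2z^2}-\sqrt{1-y^2z'^2}\Big).$$

Note that $d^2+p^2\le1$ and $|p|\le y^2/2$.

The functions $m(\vartheta)$ and $\exp(-id\vartheta-p^2\vartheta^2/2)$ have modulus at most one. They agree to second order at $\vartheta=0$ and have uniformly bounded third derivatives. Their products over the cells therefore differ by at most a constant times $\sum_j|\vartheta_j|^3$, whose mean is $O(\Delta^{1/2})$.

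As $\Delta\to0$, we have $\sum_jd_j\vartheta_j\to b\phi(d)+\beta(d)$ in probability. The quadratic variation of the white component gives $\sum_jp_j^2\vartheta_j^2\to S_0\|p\|_2^2$ in probability. By bounded convergence, the noise-averaged multiplier tends to

$$\exp\!\big[-ib\,\phi(d)-\tfrac12V(d)-\tfrac12S_0\|p\|_2^2\big]. \tag{19}$$

Since $|m|,|m'|,|m''|\le1$, its second $b$-derivative is bounded by $\|f\|_1^2$ for every $\Delta$. Its first $b$-derivative therefore converges as well.

**Proof of Theorem 3.** For $M=1$, the coherence has $z=-z'=1$, so $d=y$ and $p=0$. Equation (19) becomes $e^{-ib\phi(y)-V(y)/2}$. A measurement of $\sigma_y$ on the memory then has Fisher information tending to $\phi(y)^2e^{-V(y)}$. Continuous functions are dense in $\mathcal B$ in the $L^2$ norm, so these values approach $F_\star$. ∎

### D. Attaining the bounds

**A readout estimate.** Suppose that $M$ qubits in $|+\rangle$ are each rotated about $z$ by $X/M$. Let $X$ be Gaussian with mean $b\phi$ and variance $V=M^{3/2}$, and measure $O=\sum_i\sigma_y^{(i)}$. At $b=0$,

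$$\langle O\rangle=0,\qquad \partial_b\langle O\rangle=\phi\,e^{-V/2M^2},$$

$$\langle O^2\rangle=M+M(M-1)\,\mathbb E\sin^2(X/M)\le M+V .$$

The Fisher information is at least $(\partial_b\langle O\rangle)^2/\langle O^2\rangle$. Hence

$$F\ge c_M\,\frac{\phi^2}{V},\qquad c_M=\frac{e^{-1/\sqrt M}}{1+1/\sqrt M}\xrightarrow[M\to\infty]{}1. \tag{20}$$

**Optimality of the classical factor in Theorem 2.** Fix $v\in[0,1]$. Choose continuous functions $h_0,h_1\ge0$, supported in the first and second halves of $[0,T]$ respectively, with $\int h_0=1$ and $\int h_1=L=M^{3/4}$. Set

$$f=(1-v)h_0+\sqrt v\,h_1,\qquad \beta=\xi\,h_1,$$

where $\xi$ is a standard Gaussian variable.

Let $y=1$ on the first half and $y=\sqrt v/L$ on the second. Then $\phi(y)=1$, $V(y)=v$ and $r_y=(1-v)h_0$. By Lemma 1, $y$ is a minimizer. Theorem 1(a) gives $F_\pi=e^{-v}$.

Now consider a protocol with resets. One Ramsey shot on the noiseless first half yields Fisher information $(1-v)^2$. Divide the second half into $M$ intervals with equal integrals of $h_1$, and perform one Ramsey shot in each. Every such shot acquires the angle $X/M$, with $X=L(b\sqrt v+\xi)$. By Eq. (20), together they yield at least $c_Mv$.

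The outcomes from the two halves are independent, so

$$F_{\rm all}/F_\pi\ge e^v\big[(1-v)^2+c_Mv\big]\xrightarrow[M\to\infty]{}e^v(1-v+v^2).\qquad∎$$

For $0<v<1$ this example also justifies the comparison made after Lemma 2. Here $(f,K^{-1}f)$ is infinite and $\|f\|_1\ge\sqrt v\,L$ is unbounded, while Eq. (11) gives $F_{\rm all}\le1$.

**Proof of Theorem 4.** Let

$$g(t)=\sum_k\frac{w_k}{S(\omega_k)}\cos(\omega_kt+\alpha_k).$$

On the whole real line, convolving $g$ with the covariance gives $f$. On $[0,T]$ the residual is therefore

$$q(t)=f(t)-(Kg)(t)=\int_{t'\notin[0,T]}C(t-t')\,g(t')\,dt' ,$$

and $\|q\|_1\le\|g\|_\infty\int|t|\,|C(t)|\,dt=O(1)$. It follows that

$$(f,g)=\mathcal IT+O(1),\qquad V(g)=(f,g)-(q,g)=\mathcal IT+O(1).$$

*Limit of $F_\star$.* For $y\in\mathcal B$, the Cauchy–Schwarz inequality gives $|\phi(y)|\le\sqrt{V(g)V(y)}+\|q\|_1$. Since $\sqrt V e^{-V/2}\le e^{-1/2}$, we obtain $\sqrt{F_\star}\le\sqrt{V(g)/e}+\|q\|_1$. Conversely, $g/\sqrt{V(g)}$ lies in $\mathcal B$ for large $T$, so $F_\star\ge(f,g)^2/[eV(g)]$. Hence $F_\star/T\to\mathcal I/e$.

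*Limit of $F_{\rm all}$.* Equation (10a) gives $F_{\rm all}\le\mathcal IT+O(1)$. For the converse, fix $M$ and run the protocol of Sec. V C with $y=M^{3/4}g/\sqrt{V(g)}$. Then $V(y)=M^{3/2}$ and $\|y\|_\infty=O(T^{-1/2})$, so $y\in\mathcal B$ for large $T$.

The first two terms in Eq. (19) describe a rotation of each memory qubit by $X/M$, with $X=b\phi(y)+\beta(y)$. The last term is independent of $b$, and its modulus is at most $S_0T\|y\|_\infty^4/8=O(1/T)$. At fixed $M$, it changes $\langle O\rangle$, $\partial_b\langle O\rangle/\phi(y)$ and $\langle O^2\rangle$ by $O(1/T)$.

Since $\phi(y)^2/V(y)=\mathcal IT+O(1)$, the estimate leading to Eq. (20) gives $\liminf_{T\to\infty}F_{\rm all}/T\ge c_M\mathcal I$. Letting $M\to\infty$ completes the proof. ∎
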